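\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\allowdisplaybreaks

\title{Asymptotic Fair Division of Mixed Manna:\\ The Sign of the Mean Decides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of items needed for fair division under random utilities is understood when all items are goods or all are chores. We determine it when $n$ agents draw their utilities for $m$ items independently from a distribution that takes both signs. The threshold for envy-freeness is $\Theta(\log n)$ if the mean utility is negative, $\Theta(n)$ if it is zero, and $(1+o(1))\,n\log n/\log\log n$ if it is positive. For a negative mean we find the exact phase diagram, in which existence and non-existence can alternate any finite number of times as $m/\log n$ grows. For mean zero we connect the problem to the binary perceptron, and show that $3n$ or more items suffice while $2.2n$ items do not. We also give sharp conditions for proportionality in all three regimes. Thus a mixture of goods and chores can need exponentially fewer items for envy-freeness than either kind of item alone.
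\end{abstract}

\section{Introduction}

Many things that have to be shared are a benefit to some people and a burden to others. One lecturer enjoys a course that her colleagues dread, and an estate can contain liabilities along with assets. Such a collection of items is called a \emph{mixed manna} \cite{BMSY17,ACIW22}. The two classical standards of fairness apply to it without change. \emph{Envy-freeness} asks that each of the $n$ agents like her own bundle at least as much as every other bundle. \emph{Proportionality} asks that her utility be at least $1/n$ times her utility for all $m$ items.

Neither standard can always be met with indivisible items, so Dickerson et al.~\cite{DGKPS14} proposed studying random instances. For goods, they obtained envy-freeness with high probability from $\Omega(n\log n)$ items. Manurangsi and Suksompong~\cite{MS20,MS21} showed that the threshold is $\Theta(n\log n/\log\log n)$, although $2n$ items are enough when $n$ divides $m$. The same authors later proved that the threshold for chores is only $\Theta(n)$, and raised the question of combinations of goods and chores \cite{MS25}. Other work allows non-identical agents \cite{BG22} or non-identical items \cite{KKG25}. Utilities of both signs are covered by the much more general ``random renaming'' model. There, envy-free allocations are known to be likely for two agents and large even $m$ \cite{BHPV24}, and for $n$ agents when $n$ divides $m$ and $m=\omega(n^{360})$ \cite{Man26}. For independent additive utilities, the divisible case and the bound of Dickerson et al.\ carry over easily from goods. To our knowledge, however, no threshold was known for mixed manna.

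In this paper, we determine these thresholds. One might expect them to lie between those for chores and for goods. We show that this is false, and that their order depends only on the sign of the mean utility.

\subsection{Our Contributions}

Utilities are additive, and every item must be allocated. The utility of each agent for each item is drawn independently from a distribution $\cD$ on $[-a,1]$, where $a>0$; the upper endpoint $1$ is a normalization. As in \cite{MS21,MS25}, the density of $\cD$ lies between two positive constants. We write $\mu$ for the mean of $\cD$. Table~\ref{tab:main} summarizes our results on envy-freeness.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
Items & Threshold & Reference\\
\midrule
Chores only & $\Theta(n)$ & \cite{MS25}\\
Mixed, $\mu<0$ & $\Theta(\log n)$, with exact phase diagram & Theorem~\ref{thm:neg}\\
Mixed, $\mu=0$ & between $2.2n$ and $3n$ & Theorem~\ref{thm:zero}\\
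Mixed, $\mu>0$ & $(1+o(1))\,n\log n/\log\log n$ & Theorem~\ref{thm:pos}\\
Goods only & $\Theta(n\log n/\log\log n)$ & \cite{MS20,MS21}\\
\bottomrule
\end{tabular}
\caption{The number of items beyond which an envy-free allocation exists with high probability.}
\label{tab:main}
\end{table}

We begin with a negative mean. For independent $X_1,X_2,\dots\sim\cD$, define
\[
I_k=-\log\,\inf_{\theta\ge0}\E\big[e^{\theta\max\{X_1,\dots,X_k\}}\big].
\]
If $\mu<0$, then $0<I_1<\infty$ and $I_k<I_1$ for $k\ge2$. Moreover, $I_k=0$ once the maximum of $k$ samples has nonnegative mean, which holds for all large $k$. We read $k/0$ as $\infty$.

\begin{theorem}\label{thm:neg}
Suppose that $\mu<0$ and $m/\log n\to\lambda\in[0,\infty]$.
\begin{enumerate}
\item[(a)] If $k/I_1<\lambda<k/I_k$ for some $k$, or if $\lambda=\infty$, then with high probability an envy-free allocation exists and can be found in polynomial time.
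\item[(b)] If $\lambda$ is finite and lies in none of the intervals $[k/I_1,k/I_k]$, $k\ge1$, then with high probability no envy-free allocation exists.
\end{enumerate}
\end{theorem}

The theorem decides all but finitely many values of $\lambda$. Both pure goods and pure chores need $m\ge n$. Hence any fixed probability that an agent enjoys a chore, however small, lowers the threshold exponentially.

For example, let $\cD$ be uniform on $[-a,1]$. If $1<a\le2$, then $I_2=0$ and the transition occurs at $m=2\log n/I_1$. For larger $a$ there are several transitions. Indeed, $I_k\ge I_1-\log k$, so the $k$th and $(k+1)$st intervals are disjoint whenever $(k+1)\log k<I_1$. Taking $\theta=1$ gives $I_1\ge\log(1+a)-1$, so the number of transitions is unbounded as $a$ grows.

The next regime includes the uniform distribution on $[-1,1]$.

\begin{theorem}\label{thm:zero}
Suppose that $\mu=0$, and fix $\eps>0$.
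\begin{enumerate}
\item[(a)] If $m\ge3n$, then with high probability an envy-free allocation exists. There is a constant $C$ such that, for $m\ge Cn$, one can be found in randomized polynomial time.
\item[(b)] If $m\le2.2n$ and $|m-2n|\ge\eps n$, then with high probability no envy-free allocation exists.
\end{enumerate}
\end{theorem}

Thus the constant $3$ cannot be replaced by a smaller integer for any such distribution. Part (b) must exclude $m=2n$, where existence follows from \cite{MS20}.

When the mean is positive, divisibility becomes an obstacle, as it is for goods.

\begin{theorem}\label{thm:pos}
Suppose that $\mu>0$, and fix $\eps\in(0,1/2)$.
\begin{enumerate}
\item[(a)] If $m\ge(1+\eps)n\log n/\log\log n$, then with high probability an envy-free allocation exists and can be found in polynomial time.
\item[(b)] If $m\le(1-\eps)n\log n/\log\log n$ and $\eps n\le (m\bmod n)\le(1-\eps)n$, then with high probability no envy-free allocation exists.
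\end{enumerate}
\end{theorem}

So far, agents may disagree on whether an item is a good. In the \emph{common-sign model}, each item is independently declared a good with probability $\Pr[X_1>0]$, and a chore otherwise. Its utilities are then drawn independently from $\cD$ conditioned on that sign. In this model the third regime disappears.

\begin{theorem}\label{thm:common}
In the common-sign model, let $t(n)=\log n$ if $\mu<0$ and $t(n)=n$ if $\mu\ge0$. There are constants $C,c>0$ such that an envy-free allocation exists with high probability if $m\ge Ct(n)$, and with probability at most $1/2+o(1)$ if $m=\lfloor ct(n)\rfloor$.
\end{theorem}

Finally, we return to independent utilities and treat proportionality.

\begin{theorem}\label{thm:prop}
Fix $\eps\in(0,1)$. With high probability, a proportional allocation exists or fails to exist according to the following table.
\begin{center}
\begin{tabular}{lll}
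\toprule
 & Exists if & Does not exist if\\
\midrule
$\mu<0$ & $m\ge(1+\eps)\log n/I_1$ & $m\le(1-\eps)\log n/I_1$\\
$\mu=0$ & $m\ge(1/2+\eps)n$ & $m\le(1/2-\eps)n$\\
$\mu>0$ & $\lfloor m/n\rfloor\ge(\mu+\eps)m/n$ & $\lfloor m/n\rfloor\le(\mu-\eps)m/n$\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

\subsection{Overview of Proofs}

With mixed signs, a set of items can have positive utility for one agent and negative utility for all others. Handing her this set creates no envy. The three regimes differ in how easily such sets can be found.

When $\mu<0$ \textbf{(Theorem~\ref{thm:neg})}, a bundle needs about $\log n/I_1$ items before the empty-handed agents all reject it. Using $k$ nonempty bundles therefore requires $\lambda\ge k/I_1$. Their $k$ owners must also be willing to take all the items, and such a team is likely to exist only if $\lambda\le k/I_k$. A weighted second moment argument shows that these are the only obstructions.

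When $\mu=0$ \textbf{(Theorem~\ref{thm:zero})}, we look for a single set $S$ with $|S|\equiv m\pmod n$ that only agent~1 likes. The other items can then be divided by \cite{MS20}. Finding $S$ means satisfying $n$ random linear inequalities with a $0/1$ vector of prescribed weight. This is a variant of the \emph{binary perceptron}. The capacity of the usual perceptron, with unconstrained $\pm1$ vectors, was predicted in \cite{KM89} and established in \cite{DS19,Hua24,Shm26}; see \cite{GS90} for predictions with $0/1$ vectors. The $\pm1$ theorems do not cover our problem, so we prove the bound we need in Section~\ref{sec:perceptron}. We show that for a Gaussian matrix the linear relaxation has slack $0.58\sqrt n$, and that rounding loses at most $0.55\sqrt n$ apart from a small error. We then pass to general distributions and remove the error using a few reserved items.

That proof borrows several ideas. Rounding a linear program for the perceptron appears in \cite{LSZ24}, and the second moment method for symmetric constraints in \cite{APZ19}. Conditioning on the history of an iteration comes from \cite{Bol14,DS19}, and correction by reserved coordinates from \cite{KR98}. We compare distributions by Lindeberg's method \cite{Cha06}; see \cite{NS23} for universality in the $\pm1$ perceptron.

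When $\mu>0$ \textbf{(Theorem~\ref{thm:pos})}, large bundles attract envy. Many agents must then hold more items than many others, and a union bound in the manner of \cite{MS20} rules this out. For existence, we give each agent a ``core'' of items that is worth noticeably less to everyone else, and complete the bundles by a matching.

\section{Preliminaries}

The agents form the set $N=\{1,\dots,n\}$ and the items the set $M=\{1,\dots,m\}$, where $m=m(n)\ge1$. Agent $i$ has utility $u_i(S)=\sum_{j\in S}u_i(j)$ for $S\subseteq M$. An allocation is a partition $(A_1,\dots,A_n)$ of $M$ into possibly empty bundles. It is envy-free if $u_i(A_i)\ge u_i(A_{i'})$ for all $i,i'$, and proportional if $u_i(A_i)\ge u_i(M)/n$ for all $i$. Envy-freeness implies proportionality. Merging envy-free allocations of disjoint sets of items preserves envy-freeness.

The density of $\cD$ takes values in $[\alpha,\beta]$ on $[-a,1]$, where $0<\alpha<1$. We write $\Sigma_t=X_1+\dots+X_t$. Constants and algorithms may depend on $\cD$, and randomized algorithms may sample from it. ``With high probability'' means with probability tending to $1$ as $n\to\infty$. Since we may pass to subsequences, different ranges of $m$ can be treated separately.

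Logarithms are natural. We use $\|\cdot\|$ for Euclidean and operator norms, and $\one$ for the all-ones vector. We put $z_+=\max\{z,0\}$ and $z_-=(-z)_+$. These operations, like inequalities, apply to vectors coordinatewise.

\subsection{Probabilistic Tools}

We use standard concentration inequalities freely \cite{BLM13}. We also use that an $n\times\ell$ matrix with independent centered entries, either standard Gaussian or uniformly bounded, has norm $O(\sqrt n+\sqrt\ell)$ with high probability \cite{Ver18}.

\begin{lemma}[Cram\'er; see \cite{DZ98}]\label{lem:cramer}
Let $\mu<0$. A sum of $t$ independent copies of $\max\{X_1,\dots,X_k\}$ is nonnegative with probability at most $e^{-I_kt}$. Also, $\Pr[\Sigma_t>0]=e^{-(I_1+o(1))t}$ as $t\to\infty$. In particular, for fixed $\delta\in(0,1)$ and large $n$,
\[
\Pr[\Sigma_t>0]\ge n^{-1+\delta/2}\qquad\text{for all }1\le t\le(1-\delta)\log n/I_1.
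\]
\end{lemma}

\begin{lemma}[Gordon \cite{Gor85}, in the form of \cite{TOH15}]\label{lem:gordon}
Let $\cX\subseteq\R^m$ and $\cY\subseteq\R^n$ be compact, and let $\psi:\cY\to\R$ be continuous. If $G\in\R^{n\times m}$, $g\in\R^n$ and $h\in\R^m$ have independent standard Gaussian entries, then
\[
\Pr\Big[\max_{y\in\cY}\min_{x\in\cX}\big(y\cdot Gx+\psi(y)\big)>0\Big]
\le2\Pr\Big[\max_{y\in\cY}\min_{x\in\cX}\big(\|x\|\,g\cdot y+\|y\|\,h\cdot x+\psi(y)\big)\ge0\Big].
\]
\end{lemma}

\begin{lemma}[\cite{Spe85,LSV86,LM15}]\label{lem:spencer}
There is an absolute constant $K$ with the following property. Given $V\in[-1,1]^{n\times\ell}$ and $w\in[0,1]^\ell$, one can find in randomized polynomial time a vector $w'\in\{0,1\}^\ell$ with $\|V(w-w')\|_\infty\le K\sqrt{s\log(en/s)}$, where $s=\min\{\ell,n\}$.
\end{lemma}

\subsection{Allocations and Matchings}

The next two lemmas also hold for $a=0$. The first is the result of \cite{MS20} as restated in \cite{MS25}, applied to the disutilities $(1-u_i(j))/(1+a)$. This affine change preserves comparisons between bundles of equal size.

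\begin{lemma}[\cite{MS20}]\label{lem:div}
Let $m=rn$ for an integer $2\le r\le\log^2n$. With high probability, a polynomial-time algorithm finds an envy-free allocation in which every agent has $r$ items and utility at least $r-O(r\log n/n)$.
\end{lemma}

\begin{lemma}[after \cite{DGKPS14}]\label{lem:large}
If $m\ge n\log^2n$, then giving each item to the agent who values it most is envy-free with high probability.
\end{lemma}

\begin{proof}
Let $\mu_k=\E\max\{X_1,\dots,X_k\}$. For $i\ne i'$, the difference $u_i(A_i)-u_i(A_{i'})$ is a sum of $m$ independent bounded terms. Each has second moment $O(1/n)$ and mean
\[
\frac{\mu_n}{n}-\frac{\mu-\mu_n/n}{n-1}=\frac{\mu_n-\mu}{n-1}\ge\frac{\mu_2-\mu}{n}.
\]
By Bernstein's inequality, the sum is negative with probability $e^{-\Omega(m/n)}=o(n^{-2})$.
\end{proof}

\begin{lemma}\label{lem:match}
Let $n/2\le m\le n\log^2n$ and $1/\log^2n\le\tau\le1$. Join agent $i$ to item $j$ if $u_i(j)\ge1-\tau$, and let $M_0$ consist of the last $\min\{m,n\}$ items. With high probability:
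\begin{enumerate}
\item[(a)] Every item has at least $n^{2/3}$ neighbors, and every agent has at least $n^{2/3}$ neighbors in $M_0$. There is an edge between any $\lceil\sqrt n\rceil$ agents and any $\lceil\sqrt n\rceil$ items.
\item[(b)] If $m\ge n$, then every set $R$ with $M_0\subseteq R\subseteq M$ can be allocated along edges so that bundle sizes differ by at most one.
\end{enumerate}
\end{lemma}

\begin{proof}
Edges appear independently with probability $p\ge\alpha/\log^2n$. The degree bounds follow from the Chernoff bound. The last claim in (a) fails with probability at most $(nm)^{\lceil\sqrt n\rceil}e^{-pn}=o(1)$.

We deduce (b) from (a). Fix quotas $q_i\in\{\lfloor|R|/n\rfloor,\lceil|R|/n\rceil\}$ with sum $|R|$. If they cannot be met, Hall's theorem gives a set $T\subseteq N$ with fewer than $\sum_{i\in T}q_i$ neighbors in $R$. Then $\sum_{i\in T}q_i>n^{2/3}$, so $|T|\ge\sqrt n$. The set $J\subseteq R$ of items with no neighbor in $T$ satisfies $|J|>\sum_{i\notin T}q_i\ge|N\setminus T|$. In particular $J$ contains an item, whose degree gives $|N\setminus T|\ge n^{2/3}$. Now $T$ and $J$ contradict (a).
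\end{proof}

\section{Envy-Freeness}

We first prove the negative halves of Theorems~\ref{thm:neg}--\ref{thm:pos}, and then the positive halves. The perceptron bound and the common-sign model come last.

\subsection{Non-Existence}

\begin{proof}[Proof of Theorem~\ref{thm:neg}(b)]
Let $k=\lfloor\lambda I_1\rfloor$. For some $\delta>0$ and all large $n$, we have $m/(k+1)\le(1-\delta)\log n/I_1$. Apply Lemma~\ref{lem:cramer}, the Chernoff bound, and a union bound over the $2^m=n^{O(1)}$ sets of items. With high probability, every nonempty set of at most $m/(k+1)$ items has positive utility for more than $m$ agents. In any allocation, one of these agents has an empty bundle. Hence an envy-free allocation uses no such set, and has at most $k$ nonempty bundles.

This is impossible if $k=0$. If $k\ge1$, the hypothesis gives $\lambda I_k>k$. Some bundle is empty, so every agent must have nonnegative utility. There is therefore a set $T$ of $k$ agents with $\sum_{j\in M}\max_{i\in T}u_i(j)\ge0$. By Lemma~\ref{lem:cramer}, this has probability at most $n^ke^{-I_km}=o(1)$.
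\end{proof}

For mean zero, we show that almost all bundles have the same size, and that the surplus items sit in a bounded number of bundles.

\begin{proof}[Proof of Theorem~\ref{thm:zero}(b)]
Fix a sufficiently small $\gamma\in(0,\eps/4)$. By the central limit theorem and the lower bound on the density,
\[
q:=\inf\{\Pr[\Sigma_t>r]:r\in\{0,1,2\},\ t>r\}>0.
\]
Consider the event that, for some $r\in\{0,1,2\}$, there are at least $\gamma n$ agents and $L$ disjoint sets of more than $r$ items each, such that each of these agents values each of these sets at most $r$. Its probability is at most $3\cdot2^n(L+1)^{3n}(1-q)^{\gamma Ln}$. This is $o(1)$ for a large constant $L$, so assume that the event does not occur.

Take an envy-free allocation, and let $r$ be least such that at least $\gamma n$ agents hold at most $r$ items. As $m\le2.2n$, we have $r\le2$. An agent with at most $r$ items values every bundle at most $r$. Thus fewer than $L$ bundles have more than $r$ items. Let $S$ be their union. For large $n$:
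\begin{enumerate}
\item[(i)] all but at most $L$ agents satisfy $u_i(S)\le rL$;
\item[(ii)] at least $(1-2\gamma)n$ agents hold exactly $r$ items, and $m-rn\le|S|\le m-rn+4\gamma n$.
\end{enumerate}
For a fixed set $S$ with $|S|\ge\gamma n$, the central limit theorem bounds the probability of (i) by $n^L(1/2+o(1))^{n-L}=2^{-n+o(n)}$. We now exclude each value of $r$.

\smallskip\noindent\underline{Case I}: $r=0$. Here $S=M$. Each agent values $M$ positively with probability at least $q$, so (i) has probability $o(1)$.

\smallskip\noindent\underline{Case II}: $r=1$. Let $T$ be a set of $n'=\lceil(1-2\gamma)n\rceil$ agents with one item each, and let $J$ be the set of their items. The agents in $T$ have distinct favorite items in $J$. For fixed $T,J,S$, this has probability $n'!/(n')^{n'}=e^{-n'+o(n)}$. It is independent of (i), since $J\cap S=\emptyset$.

At most $2\gamma n$ items lie outside $J\cup S$. For small $\gamma$, each $S$ therefore allows at most $e^{0.01n}$ pairs $(T,J)$. There are also at most $e^{0.01n}$ sets $S$ with $|S|<\gamma n$. The probability of this case is thus at most
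\[
e^{0.01n}\,e^{-(1-2\gamma)n+o(n)}\big(e^{0.01n}+2^{2.2n}\cdot2^{-n}\big),
\]
which is $o(1)$ because $1.2\log2<0.84$.

\smallskip\noindent\underline{Case III}: $r=2$. By (ii), $m\ge(2-4\gamma)n$. The hypothesis then gives $m\ge(2+\eps)n$, and so $\eps n\le|S|\le(0.2+4\gamma)n$. Since
\[
2.2\log2.2-2\log2-0.2\log0.2<0.671,
\]
there are at most $e^{0.68n}$ such sets when $\gamma$ is small. As $\log2>0.69$, with high probability none of them satisfies (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}(b)]
Let $r=\lfloor m/n\rfloor$. In an envy-free allocation, at least $n/2$ agents hold at most $2(r+1)$ items, and hence value every bundle at most $2(r+1)$. For $s\ge4(r+1)/\mu$, Hoeffding's inequality gives $\Pr[\Sigma_s\le2(r+1)]\le e^{-cs}$ with a constant $c>0$. For a large constant $C$, the probability that some envy-free allocation has a bundle of size at least $C(r+1)$ is therefore at most
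\[
\sum_{s\ge C(r+1)}m^s\,2^n e^{-csn/2}=o(1).
\]

Now fix an allocation whose bundles are all smaller than $C(r+1)$. The assumption on the remainder says that
\[
\sum_i(|A_i|-r)\ge\eps n\qquad\text{and}\qquad\sum_i(r+1-|A_i|)\ge\eps n.
\]
So $\Omega(n/\log n)$ agents hold more than $r$ items, and $\Omega(n/\log n)$ agents hold at most $r$.

An agent of the second kind envies a bundle of the first kind if she values its first $r+1$ items above $r/(r+1)$ and its other items positively. This event has probability at least
\[
\Big(\frac{\alpha}{r+1}\Big)^{r+1}\alpha^{C(r+1)}\ge n^{-1+\eps-o(1)}.
\]
These events are independent over all agent--bundle pairs. The allocation is thus envy-free with probability at most $\exp(-n^{1+\eps-o(1)})$. There are only $n^m\le\exp(n^{1+o(1)})$ allocations, so a union bound finishes the proof.
\end{proof}

\subsection{Existence}

For a negative mean, all items go to a team of constantly many agents.

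\begin{proof}[Proof of Theorem~\ref{thm:neg}(a)]
For $T\subseteq N$, let $A^T$ give each item to the member of $T$ who values it most. Suppose first that $k/I_1<\lambda<k/I_k$, so that $k\ge2$.

For $\theta\ge0$, let $Q$ be the distribution on $[-a,1]^k$ whose density with respect to $\cD^k$ is proportional to $e^{\theta\max_i z_i}$. At the minimizer in the definition of $I_k$, we have $\E_Q\max_i z_i\ge0$, and the relative entropy of $Q$ with respect to $\cD^k$ is $I_k$. The expectation is strictly increasing in $\theta$. Increasing $\theta$ slightly, we obtain
\[
\E_Q\max_i z_i>0\qquad\text{and}\qquad\lambda D_k<k,
\]
where $D_t$ is the relative entropy of a $t$-coordinate marginal of $Q$ with respect to $\cD^t$. By the chain rule, convexity of relative entropy, and exchangeability, the increments $D_t-D_{t-1}$ are nondecreasing. Hence $D_t\le tD_k/k$. Choose $\delta>0$ such that
\[
\lambda/k>(1+\delta)/I_1\qquad\text{and}\qquad\lambda(D_t+\delta)<t\quad(1\le t\le k).
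\]

Take $k$ disjoint groups of $n_0=\lfloor n/k\rfloor$ agents. A \emph{team} $T$ has one agent from each group. Under the \emph{tilted law}, the team's utility vectors for the $m$ items are independent samples from $Q$. For nonempty $T'\subseteq T$, let $\Lambda_{T'}$ be the likelihood ratio of the utilities of $T'$ under the tilted law with respect to the true law. Call $T$ \emph{good} if:
\begin{itemize}
\item $\log\Lambda_{T'}\le m(D_{|T'|}+\delta)$ for all nonempty $T'\subseteq T$;
\item in $A^T$, each member of $T$ has at least $(1+\delta)\log n/I_1$ items and envies nobody.
\end{itemize}
Under the tilted law, $T$ is good with high probability by the law of large numbers. Indeed, each member receives a $1/k+o(1)$ fraction of the items, and her utility divided by $m$ tends to $\E_Q[\max_i z_i]/k>0$. She values any other member's bundle less than its owner does, by $\Omega(m)$, and the owners' utilities agree up to $o(m)$.

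Return to the true law, and let
\[
W=n_0^{-k}\sum_{T\text{ good}}\Lambda_T.
\]
We have just shown that $\E W\to1$. Disjoint teams contribute independent terms. If two teams meet in a set $T'$ of size $t\ge1$, then integrating out the agents outside $T'$ gives
\[
\E\big[\Lambda_{T_1}\Lambda_{T_2};\ T_1,T_2\text{ good}\big]
\le\E\big[\Lambda_{T'}^2;\ \Lambda_{T'}\le e^{m(D_t+\delta)}\big]
\le e^{m(D_t+\delta)}=o(n^t).
\]
Such pairs form an $O(n^{-t})$ fraction of all pairs. Thus $\operatorname{Var}W=o(1)$, and $W\to1$ in probability.

Let $W'$ be the contribution to $W$ of those good teams $T$ for which an agent outside $T$ is envious in $A^T$. The utilities of outsiders are independent of those of $T$. Lemma~\ref{lem:cramer} therefore gives $\E W'\le kn\cdot n^{-1-\delta}=o(1)$. Hence $W>W'$ with high probability, in which case some $A^T$ is envy-free.

If $\lambda=\infty$, let $k_0$ be least with $\E\max\{X_1,\dots,X_{k_0}\}>0$, and take $k=k_0$ and $\theta=0$. Then a fixed team is good with high probability, and the same bound on outsiders applies.

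Finally, $I_{k_0}=0$, so the intervals with $k>k_0$ lie inside the one with $k=k_0$. It therefore suffices to test $A^T$ for all $|T|\le k_0$, which takes polynomial time.
\end{proof}

For mean zero, we use the following theorem, whose proof is in Section~\ref{sec:perceptron}.

\begin{theorem}\label{thm:perc}
Fix $B\ge1$. Let $Y$ be an $n\times m$ matrix with independent entries of mean $0$, variance $1$, and absolute value at most $B$.
\begin{enumerate}
\item[(a)] If $3n\le m\le4n$, then with high probability some $x\in\{0,1\}^m$ with exactly $m-2n$ ones satisfies $Yx\le-0.01\sqrt n\,\one$.
\item[(b)] There is an integer $L=L(B)\ge2$ with the following property. If $m=2\ell$ and $Ln\le\ell\le2Ln$, then with high probability a randomized polynomial-time algorithm finds $x\in\{0,1\}^m$ with exactly $\ell$ ones that satisfies the same inequality.
\end{enumerate}
\end{theorem}

The set selected by Theorem~\ref{thm:perc} depends on the utilities, so Lemma~\ref{lem:div} does not apply directly to its complement. We avoid this dependence by separating the utilities near $1$ from the rest.

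\begin{proof}[Proof of Theorem~\ref{thm:zero}(a)]
By Lemma~\ref{lem:large}, we may assume $m\le n\log^2n$. Let $\xi=\log^4n/n$, and let $\cD'$ be $\cD$ conditioned on $[-a,1-\xi)$. Its mean $\mu'$ is $O(\xi)$, and its standard deviation $\sigma'$ is $\Theta(1)$. Draw all $u'_i(j)\sim\cD'$ and $u''_i(j)\sim\cD$ independently. Call $(i,j)$ \emph{high} if $u''_i(j)\ge1-\xi$. Set $u_i(j)=u''_i(j)$ for high pairs, and $u_i(j)=u'_i(j)$ otherwise. The resulting utilities are independent with law $\cD$.

Choose $m_0\in[3n,4n)$ with $m_0\equiv m\pmod n$. Form the matrix with entries $(u'_i(j)-\mu')/\sigma'$ for $j\le m_0$, and negate its first row. With high probability, Theorem~\ref{thm:perc}(a) gives a set $S$ of size $m_0-2n$, which we choose as a function of $u'$ alone. Also with high probability, each agent has at most $\log^5n$ high pairs among the first $m_0$ items. Undoing the centering and passing from $u'$ to $u$ then changes each utility for $S$ by $O(\log^5n)=o(\sqrt n)$. Consequently,
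\begin{equation}\label{eq:S}
u_1(S)>0\qquad\text{and}\qquad u_i(S)<0\quad\text{for all }i\ne1.
\end{equation}

The set $M\setminus S$ is independent of $u''$ and has $rn$ items for an integer $r\ge2$. By Lemma~\ref{lem:div}, with high probability it has an allocation $A$ into bundles of size $r$ that is envy-free for $u''$ and satisfies $u''_i(A_i)\ge r-\xi$. All pairs $(i,j)$ with $j\in A_i$ are then high, so $u_i(A_i)=u''_i(A_i)$.

Consider another bundle $A_{i'}$. If all its items form high pairs with $i$, then $u_i(A_{i'})=u''_i(A_{i'})$. Otherwise $u_i(A_{i'})<r-\xi$. Hence $A$ is envy-free for $u$. By \eqref{eq:S}, it remains so when $S$ is added to $A_1$.

For the algorithm, note that $u'$ and $u''$ can be generated from $u$. To get $u'$, replace the entries that are at least $1-\xi$ by fresh samples from $\cD'$. To get $u''$, replace the other entries in this way. If $m\ge2(L+1)n$, choose $\ell\in[Ln,(L+1)n)$ with $\ell\equiv m\pmod n$, and obtain $S$ from Theorem~\ref{thm:perc}(b) on the first $2\ell$ items. The rest of the argument is unchanged.
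\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}(a)]
Again assume $m\le n\log^2n$. Put
\[
r=\lfloor m/n\rfloor,\qquad\tau=1/r,\qquad t=\lceil(1+\eps/2)\log n/\log\log n\rceil,
\]
so that $t\le r-2$ for large $n$. A \emph{core} for agent $i$ is a set of $t$ items, each worth at least $1-\tau$ to her, whose total utility is at most $t-2$ for every other agent.

We construct disjoint cores as follows. Initially every agent is active and has an empty pile. Scan the items in order. Add the current item to the pile of the first active agent who values it at least $1-\tau$, and skip it if there is no such agent. When a pile reaches size $t$, test whether it is a core. If it is, its owner keeps it and becomes inactive. If it is not, set it aside and let her start a new pile. For the analysis, extend $M$ by infinitely many independent items.

Before a pile is tested, the only information revealed about each of its items is which active agent was the first to accept it. Conditionally on the history, another agent's utilities for these items are thus independent. Each has law $\cD$, or $\cD$ conditioned to be below $1-\tau$, so each is stochastically dominated by $\cD$. The test therefore fails with conditional probability at most
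\[
n\Pr\Big[\sum_{h=1}^t(1-X_h)<2\Big]\le n\frac{(2\beta)^t}{t!}\le n^{-\eps/4}.
\]
So the number $F$ of failed tests satisfies $\E F\le2n^{1-\eps/4}$.

Let $p=\Pr[X_1\ge1-\tau]\ge\alpha/\log^2n$. The expected number of skips before the next accepted item is always at most $1/p$. It is at most $2e^{-p\sqrt n}$ while at least $\sqrt n$ agents are active. Once fewer agents are active, at most $t(\sqrt n+F)$ further items are accepted. The expected number of scanned items outside the final cores is therefore at most
\[
t\,\E F+\frac{t(\sqrt n+\E F)}{p}+2e^{-p\sqrt n}\,t(n+\E F)=o(n).
\]
By Markov's inequality, with high probability the scan ends within $(t+1)n\le m-n$ items.

Apply Lemma~\ref{lem:match}(b) to the items of $M$ outside the cores. Every agent then holds $r$ or $r+1$ items, each worth at least $1-1/r$ to her. Her utility is thus at least $r-1$. She values any other bundle at most $(t-2)+(r+1-t)=r-1$, so the allocation is envy-free. Both stages take polynomial time.
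\end{proof}

\subsection{The Perceptron Bound}\label{sec:perceptron}

We now prove Theorem~\ref{thm:perc}. For part (a), let $k=m-2n$, and pass to a subsequence along which $k/n\to d\in[1,2]$. Let $\gamma>0$ be a sufficiently small constant depending only on $B$, and put $\ell=\lfloor\gamma n\rfloor$. We reserve $\ell$ pairs of coordinates for the final correction by working in
\[
\cX=\{x\in\{0,1\}^m:\one\cdot x=k,\ \text{and }(x_{2j-1},x_{2j})=(1,0)\text{ for }j\le\ell\}.
\]
Throughout, $G$ is an $n\times m$ standard Gaussian matrix, and $Z$ is a standard Gaussian variable with density $\varphi$ and distribution function $\Phi$. We start with the linear relaxation.

\begin{lemma}\label{lem:lp}
With high probability, some $p\in\operatorname{conv}\cX$ satisfies $Gp\le-0.58\sqrt n\,\one$.
\end{lemma}

\begin{proof}
Let $\kappa=0.58$. By the minimax theorem, it is enough that for every unit vector $y\ge0$ there be an $x\in\cX$ with $y\cdot(Gx+\kappa\sqrt n\,\one)\le0$. By Lemma~\ref{lem:gordon}, it suffices in turn that with high probability
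\[
\big\|(\sqrt k\,g+\kappa\sqrt n\,\one)_+\big\|+\min_{x\in\cX}h\cdot x<0.
\]
Let $J=\varphi\circ\Phi^{-1}$. The smallest $f$-fraction of $s$ independent standard Gaussians has sum $-(J(f)+o(1))s$ with high probability. The left side, divided by $n$, thus converges in probability to
\[
\big(\E(\sqrt d\,Z+\kappa)_+^2\big)^{1/2}-(d+2-2\gamma)\,J\Big(\frac{d-\gamma}{d+2-2\gamma}\Big).
\]
By compactness, we only need to show that this is negative for $\gamma=0$ and all $d\in[1,2]$.

At $s=0$, the function $s\mapsto\E(Z+s)_+^2$ and its first two derivatives equal $1/2$, $2\varphi(0)<0.8$, and $1$. Its third derivative is $2\varphi(s)<0.8$. Taylor's theorem and $\sqrt d\le(1+d)/2$ give
\[
\E(\sqrt d\,Z+\kappa)_+^2\le\frac d2+0.8\kappa\sqrt d+\frac{\kappa^2}{2}+0.14\kappa^3\le1.16+0.74(d-1).
\]
Since $J'=-\Phi^{-1}$, the function $J$ is concave, and hence so is $d\mapsto(d+2)J(d/(d+2))$. Its values at the endpoints are $3J(1/3)>3\varphi(0.431)>1.09$ and $4\varphi(0)>1.59$. It is therefore at least $1.09+0.5(d-1)$. The square of this exceeds $1.18+(d-1)$, which proves the claim.
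\end{proof}

Next we round the fractional solution. The difficulty is that it depends on $G$. We therefore compute an approximate solution while revealing only a low-rank part of $G$.

\begin{lemma}\label{lem:round}
Let $\Delta(G)=\min_{x\in\cX}\|(Gx+0.03\sqrt n\,\one)_+\|$. Then $\E\,\Delta(G)^2=o(n^2)$.
\end{lemma}

\begin{proof}
The function $\Delta$ is $\sqrt k$-Lipschitz in the entries of $G$. By the Gaussian Poincar\'e inequality, its variance is $O(n)$. It thus suffices to show that $\Delta(G)=o(n)$ with probability bounded away from zero.

\smallskip\noindent\emph{Step 1: conditioning.}
Consider the convex function $f(p)=\|(Gp+0.58\sqrt n\,\one)_+\|^2$ on $\operatorname{conv}\cX$. Its gradient $2G^{\mathsf T}(Gp+0.58\sqrt n\,\one)_+$ is $2\|G\|^2$-Lipschitz, and its domain has diameter at most $\sqrt m$. Run $T=\lceil\log n\rceil$ steps of the Frank--Wolfe method from a fixed point, with step sizes $2/(t+2)$. The output $p$ satisfies $f(p)-\min f=O(\|G\|^2m/T)$ \cite{Jag13}. By Lemma~\ref{lem:lp}, with high probability $f(p)=O(n^2/\log n)$.

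Computing $p$ and $f(p)$ uses $G$ only through $O(\log n)$ adaptively chosen products $Gv$ and $G^{\mathsf T}w$. Let $P_R$ and $P_L$ be the orthogonal projections onto the spans of the queried vectors $v$ and $w$, respectively. The transcript of the computation determines
\[
\bar G=G-(I-P_L)G(I-P_R).
\]
Conditionally on the transcript, $G$ has the law of
\begin{equation}\label{eq:cond}
\bar G+(I-P_L)G'(I-P_R),
\end{equation}
where $G'$ is a fresh standard Gaussian matrix. This follows by induction on the queries: each reveals a linear function of $G$ chosen from the past, and orthogonal components of a standard Gaussian are independent.

The matrix $\bar G$ has rank $O(\log n)$ and norm at most $2\|G\|$. Fix a transcript with $f(p)=O(n^2/\log n)$ and $\|\bar G\|=O(\sqrt n)$. Such transcripts have total probability $1-o(1)$. From now on, $G$ is given by \eqref{eq:cond}.

\smallskip\noindent\emph{Step 2: typical roundings.}
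Let $\nu$ be the product measure on $\{0,1\}^m$ with mean $p$. For $x$ in its support, put
\[
e=x-p,\qquad\bar e=(I-P_R)e,\qquad v=\sum_jp_j(1-p_j).
\]
Call $x$ \emph{typical} if each of
\[
\|\bar Ge\|,\qquad\|P_Re\|^2,\qquad\big|\|e\|^2-v\big|,\qquad|\one\cdot e|
\]
is at most $n^{2/3}$. We have $\E_\nu\|\bar Ge\|^2=O(n\log n)$ and $\E_\nu\|P_Re\|^2=O(\log n)$. Also, $\|e\|^2$ and $\one\cdot e$ have means $v$ and $0$ and variances $O(n)$. So the typical vectors have $\nu$-measure $1-o(1)$.

We claim that, with probability at least $1/20$ over $G'$, some typical $x$ satisfies
\begin{equation}\label{eq:goal}
\|(Ge-0.55\sqrt n\,\one)_+\|=o(n).
\end{equation}
Together with $f(p)=o(n^2)$, this gives $\|(Gx+0.03\sqrt n\,\one)_+\|=o(n)$. Flipping at most $n^{2/3}$ unreserved coordinates moves $x$ into $\cX$. This changes $Gx$ by at most $\|G\|n^{1/3}$, which is $o(n)$ with high probability. Thus the claim implies the lemma.

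If $v\le n^{3/4}$, any fixed typical $x$ has $\E\|G'\bar e\|^2=O(n^{7/4})$, and the claim follows from \eqref{eq:cond}. Assume therefore that $v>n^{3/4}$. Then $\|\bar e\|^2=(1+o(1))v$ uniformly over typical $x$.

\smallskip\noindent\emph{Step 3: the second moment.}
Set
\[
s=0.55\sqrt{n/v},\qquad q=\Pr[|Z|\le s],\qquad\chi=(1-q)/q.
\]
We first check that
\begin{equation}\label{eq:chi}
\chi s^2\le0.6.
\end{equation}
The hazard rate $\varphi/(1-\Phi)$ is convex \cite{Sam53}, with value $\sqrt{2/\pi}$ and slope $2/\pi$ at zero. Put $t=s\sqrt{2/\pi}$. Integrating the tangent line over $[0,s]$ gives $1/(1-q)\ge e^{t+t^2/2}$. Hence
\[
\frac1\chi\ge t+t^2+\tfrac23t^3\ge\big(1+2\sqrt{2/3}\big)t^2\ge1.67s^2,
\]
which proves \eqref{eq:chi}.

For typical $x$, let $\hat e=\bar e/\|\bar e\|$ and $z=G'\hat e$, so that $z$ is a standard Gaussian vector. Say that $x$ \emph{succeeds} if $\|z\|_\infty\le s$ and $\|P_Lz\|\le n^{1/6}$. Success implies \eqref{eq:goal}, because
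\[
Ge=\bar Ge+\|\bar e\|(z-P_Lz)\qquad\text{and}\qquad s\|\bar e\|=(0.55+o(1))\sqrt n.
\]
Let $W$ be the $\nu$-measure of the typical vectors that succeed. Given $\|z\|_\infty\le s$, the coordinates of $z$ are independent and centered, with variance at most $1$. The conditional mean of $\|P_Lz\|^2$ is then $O(\log n)$. It follows that $\E W\ge(1-o(1))q^n$.

Let $x,x'$ be typical, and put $\rho=\hat e\cdot\hat e'$. The indicator of $[-s,s]$ is even, so its Hermite expansion has no linear term. Two standard Gaussians with correlation $\rho$ thus both lie in $[-s,s]$ with probability at most $q^2+\rho^2q(1-q)$. Since the rows of $G'$ are independent,
\[
\Pr[x\text{ and }x'\text{ succeed}]\le q^{2n}\exp(n\chi\rho^2).
\]
As $P_R\hat e=0$, we have $\rho=(\hat e\cdot e')/\|\bar e'\|$. By \eqref{eq:chi}, for large $n$,
\[
n\chi\rho^2\le(1+o(1))\frac{0.6}{0.55^2}(\hat e\cdot e')^2\le1.99\,(\hat e\cdot e')^2.
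\]
Fix $x$, and now let $x'\sim\nu$ be unrestricted. By Hoeffding's lemma, $U=\hat e\cdot e'$ satisfies $\E\exp(\theta U)\le\exp(\theta^2/8)$ for all real $\theta$. With $Z$ independent of $U$, we obtain
\[
\E\exp(1.99U^2)=\E\exp(\sqrt{3.98}\,ZU)\le\E\exp(0.4975Z^2)=\sqrt{200}<15.
\]
Thus $\E W^2\le15q^{2n}$, and $\Pr[W>0]\ge(\E W)^2/\E W^2\ge1/20$ for large $n$.
\end{proof}

We now replace the Gaussian matrix by $Y$.

\begin{lemma}\label{lem:univ}
There is a sequence $\eta=o(1)$ such that, with high probability, some $x\in\cX$ satisfies $\|(Yx+0.02\sqrt n\,\one)_+\|\le\eta n$.
\end{lemma}

\begin{proof}
Let $\psi(t)=\E(t+\zeta)_+^2$, where $\zeta$ has a smooth density supported in $[0.02,0.03]$. Then
\[
(t+0.02)_+^2\le\psi(t)\le(t+0.03)_+^2,\qquad0\le\psi'(t)\le2(1+t_+),
\]
and $\psi''$ and $\psi'''$ are bounded. For a matrix $V$ and a constant $\theta>0$, define
\[
t_i(x)=\frac{(Vx)_i}{\sqrt n},\qquad H_V(x)=\sum_i\psi(t_i(x)),\qquad F(V)=-\frac1\theta\log\sum_{x\in\cX}e^{-\theta H_V(x)}.
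\]
We have $\min_{\cX}H_V-m/\theta\le F(V)\le\min_{\cX}H_V$.

Let $\langle\cdot\rangle$ denote the average over $\cX$ with weights $e^{-\theta H_V}$. Differentiating three times in one entry gives
\[
|\partial_{ij}^3F|\le C_\theta\,n^{-3/2}\big\langle1+(t_i)_+^3\big\rangle.
\]
Let $\langle\cdot\rangle_i$ be the same average with the $i$th term of $H_V$ deleted. The function $t_+^3$ is nondecreasing and $e^{-\theta\psi(t)}$ is nonincreasing. Chebyshev's association inequality therefore gives
\[
\big\langle(t_i)_+^3\big\rangle
=\frac{\langle(t_i)_+^3e^{-\theta\psi(t_i)}\rangle_i}{\langle e^{-\theta\psi(t_i)}\rangle_i}
\le\big\langle(t_i)_+^3\big\rangle_i
\le4|V_{ij}|^3+4\big\langle|t_i^0|^3\big\rangle_i,
\]
where $t_i^0$ is $t_i$ with $V_{ij}$ set to zero.

Replace the entries of $G$ by those of an independent $Y$, one at a time. In each intermediate matrix, the weights defining $\langle\cdot\rangle_i$ are independent of row $i$. Also, $\E|t_i^0(x)|^3=O(1)$ uniformly in $x$. Hence $\E\langle|t_i^0|^3\rangle_i=O(1)$.

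Expand $F$ to second order around $V_{ij}=0$. The first two moments of $G_{ij}$ and $Y_{ij}$ agree, and their sixth moments are bounded. Each replacement thus changes $\E F$ by $O_\theta(n^{-3/2})$. Summing over all entries,
\[
\E\min_{\cX}H_Y\le\E\min_{\cX}H_G+m/\theta+O_\theta(\sqrt n).
\]
By Lemma~\ref{lem:round}, $\E\min_{\cX}H_G\le\E\Delta(G)^2/n=o(n)$. Since $\theta$ is arbitrary, $\E\min_{\cX}H_Y=o(n)$. Markov's inequality completes the proof.
\end{proof}

To remove the remaining error, we switch some reserved pairs from $(1,0)$ to $(0,1)$. Switching pair $j$ preserves the number of ones and adds $V_j=Y_{2j}-Y_{2j-1}$ to $Yx$, where $Y_j$ is the $j$th column of $Y$. Let $V$ be the matrix with columns $V_1,\dots,V_\ell$, and put
\[
\Gamma(y)=\sum_{j\le\ell}(y\cdot V_j)_-=-\min_{w\in[0,1]^\ell}y\cdot Vw.
\]

\begin{lemma}\label{lem:spread}
There are $c,L_0>0$, depending only on $B$, such that each of the following holds with high probability.
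\begin{enumerate}
\item[(a)] If $\ell=\lfloor\gamma n\rfloor$ and $\eta'=o(1)$, then $\Gamma(y)\ge c\ell$ for all unit vectors $y$ with $\|y\|_1\le\eta'\sqrt n$.
\item[(b)] If $\ell\ge L_0n$, then $\Gamma(y)\ge c\ell$ for all unit vectors $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a fixed unit vector $y$, the variables $y\cdot V_j$ are independent, with mean $0$, variance $2$, and bounded fourth moment. H\"older's inequality gives $\E(y\cdot V_j)_-=\frac12\E|y\cdot V_j|=\Omega(1)$. By the Paley--Zygmund inequality, each summand of $\Gamma(y)$ is $\Omega(1)$ with probability $\Omega(1)$. The Chernoff bound then gives $\Pr[\Gamma(y)<2c\ell]\le e^{-c\ell}$ for some $c=c(B)>0$.

The function $\Gamma$ is $\sqrt\ell\,\|V\|$-Lipschitz, and $\|V\|=O(\sqrt{n+\ell})$ with high probability. It thus suffices to take a union bound over a net whose radius is a small constant times $\sqrt{\ell/(n+\ell)}$.

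In (b), the sphere has such a net of size $e^{C(B)n}$, which is small enough when $L_0$ is large. In (a), let $s=\lceil\eta'n\rceil$. Keeping only the $s$ coordinates of $y$ that are largest in absolute value changes $y$ by at most $\|y\|_1/\sqrt s\le\sqrt{\eta'}$. For any fixed radius, the set in (a) therefore has a net of size $\binom ns e^{O(s)}=e^{o(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perc}]
For (a), take $x$ from Lemma~\ref{lem:univ}, and let $b=(Yx+0.02\sqrt n\,\one)_+$. We claim that some $w\in[0,1]^\ell$ satisfies $Vw+b\le0.005\sqrt n\,\one$. Otherwise, separation gives a unit vector $y\ge0$ with
\[
\Gamma(y)+0.005\sqrt n\,\|y\|_1<y\cdot b\le\eta n.
\]
Then $\|y\|_1\le200\eta\sqrt n$ and $\Gamma(y)=o(n)$, contrary to Lemma~\ref{lem:spread}(a).

Round $w$ to $w'$ by Lemma~\ref{lem:spencer}. The error in each coordinate is at most $2BK\sqrt{\gamma n\log(e/\gamma)}$, which is below $0.005\sqrt n$ for small $\gamma$. Switch the pairs with $w'_j=1$. The resulting vector $x'$ has $k$ ones, and
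\[
Yx'=Yx+Vw'\le b-0.02\sqrt n\,\one+Vw+0.005\sqrt n\,\one\le-0.01\sqrt n\,\one.
\]

For (b), pair up all $2\ell$ coordinates, and start from $x=(1,0,\dots,1,0)$. Let $b=(Yx+(2BK+1)\sqrt n\,\one)_+$. With high probability $\|b\|\le2\sqrt{n\ell}+(2BK+1)n$, which is less than $c\ell$ when $L\ge L_0$ is large. By separation and Lemma~\ref{lem:spread}(b), the system $Vw+b\le0$, $w\in[0,1]^\ell$, is feasible. Solve it by linear programming and round by Lemma~\ref{lem:spencer}. The rounding error is at most $2BK\sqrt n$, so $Yx'\le-\sqrt n\,\one$.
\end{proof}

\subsection{Items with a Common Sign}

\begin{proof}[Proof of Theorem~\ref{thm:common}]
We begin with non-existence. Let $\mu<0$ and $m=\lfloor c\log n\rfloor$. For some constant $\delta>0$, with high probability at least $\delta m$ items are goods. Every allocation then has a nonempty bundle in which the fraction of goods is at least $\delta$. An agent likes such a set if she values all its goods above $1/2$ and all its chores above $-\delta/2$. Given the signs, this has probability $e^{-O(m)}\ge n^{-1/2}$ for small $c$. With high probability, every such set is therefore liked by more than $m$ agents, one of whom is empty-handed.

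Let $\mu\ge0$ and $m=\lfloor n/3\rfloor$. With probability at least $1/2-o(1)$, the signs make the conditional mean of $u_i(M)$ nonnegative. By the central limit theorem, with high probability at least $(1/2-o(1))n>m$ agents then have $u_i(M)>0$. Each of them needs an item, so no allocation is envy-free.

For existence, condition on the signs and fix $\delta>0$. Consider a set of $s$ items that contains at least $\delta s$ goods and has expected utility at most $-\delta s$. We claim that it has an envy-free allocation with high probability if $s\ge C_\delta\log n$.

Give each of these items to whichever of the first $k$ agents values it most. As $k$ grows, the expected maximum tends to $1$ for a good and to $0$ for a chore. For a large constant $k$, each of the $k$ agents thus has expected utility at least $\delta s/(2k)$ for her own bundle. By symmetry, her expected utility for each of the other $k-1$ bundles is negative. Every remaining agent has expected utility at most $-\delta s/k$ for each of the $k$ bundles. These utilities are sums of $s$ independent bounded terms, so Hoeffding's inequality and a union bound prove the claim.

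If $\mu<0$, then with high probability the claim applies to $M$. Suppose that $\mu\ge0$ and $m\ge Cn$. Let $\mu_+$ and $-\mu_-$ be the mean utilities of a good and a chore. Set aside between $n$ and $2n$ goods, so that the number of remaining goods is divisible by $n$. Also set aside $\lceil3n\mu_+/\mu_-\rceil$ chores. For large $C$, with high probability this is possible and leaves at least $2n$ items of each kind.

The items set aside satisfy the claim. The remaining goods are covered by Lemma~\ref{lem:div} or~\ref{lem:large}. The remaining chores are covered by \cite[Theorem~1.1]{MS25}, which gives an envy-free allocation with high probability for at least $2n$ chores under our density assumption. Merging the three allocations completes the proof.
\end{proof}

\section{Proportionality}

We now prove Theorem~\ref{thm:prop}. Let $N^+=\{i\in N:u_i(M)>0\}$. Its size is binomial with parameters $n$ and $\Pr[\Sigma_m>0]$.

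\subsection{Non-Existence}

\begin{proof}[Proof of Theorem~\ref{thm:prop}, non-existence]
Each agent in $N^+$ needs an item, so proportionality requires $|N^+|\le m$. If $\mu<0$, Lemma~\ref{lem:cramer} gives $\E|N^+|\ge n^{\eps/2}$, and hence $|N^+|>m$ with high probability.

Let $\mu\ge0$. Then $\inf_t\Pr[\Sigma_t>0]>0$, so $|N^+|=\Omega(n)$ with high probability. We may thus assume $m\ge\sqrt n$. If $\mu=0$, the central limit theorem gives $|N^+|=(1/2+o(1))n>m$ with high probability. If $\mu>0$, Hoeffding's inequality shows that with high probability every proportional share exceeds $(\mu-\eps)m/n\ge\lfloor m/n\rfloor$. But some agent receives at most $\lfloor m/n\rfloor$ items.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{thm:prop}, existence]
We only need to treat values of $m$ for which we have not already established envy-freeness.

\smallskip\noindent\underline{Case I}: $\mu<0$ and $m=O(\log n)$. By Lemma~\ref{lem:cramer}, $\E|N^+|\le n^{-\eps}$. With high probability, $N^+$ is empty and every item has positive utility for some agent. Give each item to such an agent.

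\smallskip\noindent\underline{Case II}: $\mu=0$ and $m<3n$. With high probability, all proportional shares are below $1/2$ and $|N^+|\le m-\eps n/2$. Apply Lemma~\ref{lem:match}(a) with $\tau=1/2$. Every nonempty set of agents has at least $n^{2/3}$ neighbors. Every set of more than $n^{2/3}$ agents has at least $m-\sqrt n\ge|N^+|$ neighbors. By Hall's theorem, the agents in $N^+$ can be matched to distinct items worth at least $1/2$ to them. Give each remaining item to any of its neighbors.

\smallskip\noindent\underline{Case III}: $\mu>0$ and $m<n\log^2n$. The hypothesis implies $m\ge n$. Lemma~\ref{lem:match}(b), with $\tau=\eps/2$ and $R=M$, gives each agent utility at least $(1-\eps/2)\lfloor m/n\rfloor\ge(\mu+\eps/2)m/n$. By Hoeffding's inequality, with high probability this exceeds every proportional share.
\end{proof}

\section{Discussion}

We have found the order of the envy-freeness threshold for every mixed distribution whose density is bounded above and below, and the exact constants when the mean is nonzero. Together with earlier work, this shows that the threshold is far from monotone as items become more desirable. If a uniform distribution is shifted gradually from $[-1,0]$ to $[0,1]$, the threshold has order $n$, then $\log n$, then $n$ again, and finally $n\log n/\log\log n$.

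For mean zero, we have only located the constant between $2.2$ and $3$. Both bounds come from the same question: is there a set of about $m-2n$ items that almost nobody wants? We therefore conjecture that there is a sharp constant, independent of $\cD$, given by the capacity of the $0/1$ perceptron with prescribed weight. We also do not know whether a polynomial-time algorithm can reach $3n$, or what happens at the endpoints of the intervals in Theorem~\ref{thm:neg}. Finally, it would be natural to let the distribution depend on the agent, as in \cite{BG22}, so that agents may disagree even on the sign of the mean.

\end{document}
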